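\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\alm}{a_{\lambda,\mu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact number of clines]{On the exact number of clines in monotone and radial environments, for all migration rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions $0<u<1$ (clines) of the Neumann problem for
\[
-\Delta u=(\lambda a^{+}(x)-\mu a^{-}(x))\,g(u),
\]
where $g$ is a convex-concave selection term such as $u^{2}(1-u)$. For every monotone sign-changing weight on an interval, we prove that there are at most two clines and we determine their exact number for all $\lambda,\mu>0$. For these weights this proves the conjecture of Lou and Nagylaki on complete dominance, with no restriction on the migration rate. In a ball we prove that the stable cline is unique, and that it is the only cline when $\int_\Omega(\lambda a^+-\mu a^-)\geq0$, provided that the radial weight has a log-concave positive part and $N\leq5$, or is constant on a favourable central ball and $N$ is arbitrary. Radial monotonicity alone does not suffice when $N\geq2$. The proofs rest on showing that all turning points of stable branches have the same direction. We also prove a conjecture of Feltrin, Sovrano and Tellini on the existence region for a symmetric step weight.
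\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the indefinite Neumann problem
\begin{equation}\label{main}
\begin{cases}
\,-\Delta u=\alm(x)\,g(u) & \text{in }\Omega,\\
\,0\leq u\leq 1 & \text{in }\Omega,\\
\,\partial_n u=0 & \text{on }\partial\Omega,
\end{cases}
\qquad \alm:=\lambda a^{+}-\mu a^{-},
\end{equation}
where $\Omega\subset\mathbb{R}^N$ is bounded, $a\in L^\infty(\Omega)$ changes sign, and $\lambda,\mu>0$. Its solutions are the equilibria of
\begin{equation}\label{evol}
\partial_\tau u=\Delta u+\alm(x)\,g(u),\qquad \partial_n u=0,
\end{equation}
which governs the frequency $u$ of one of two alleles under migration and selection \cite{Fl,Nag}. The allele is favoured where $a>0$. When $\mu=\lambda$, the number $1/\lambda$ is the migration rate. Mendelian selection with degree of dominance $h\in[0,1]$ corresponds to
\[
g_h(s)=s(1-s)\bigl(hs+(1-h)(1-s)\bigr),
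\]
and $g_1(s)=s^2(1-s)$ is the case of complete dominance.

\begin{definition*}
A \emph{cline} is a solution $u\in W^{2,N+1}(\Omega)$ of \eqref{main} with $0<u<1$ in $\overline\Omega$. Let $\nu_1(u)$ be the principal Neumann eigenvalue of $-\Delta-\alm g'(u)$. We call $u$ \emph{stable}, \emph{neutral} or \emph{unstable} if $\nu_1(u)$ is positive, zero or negative, and \emph{semistable} if $\nu_1(u)\geq0$. An equilibrium is \emph{globally attracting} if it is the uniform limit of every solution of \eqref{evol} whose initial datum is continuous, takes values in $[0,1]$, and is not identically $0$ or $1$.
\end{definition*}

If $g$ is strictly concave, as $g_h$ is for $1/3\leq h\leq2/3$, there is at most one cline \cite{BH,He,LN}. Without concavity, counting the clines is a long-standing problem. For $g=g_1$ and $\mu=\lambda$, Lou and Nagylaki \cite{LN} (see also \cite{LNN,Na16}) conjectured the following picture. If $\int_\Omega a=0$, there is a unique, globally attracting cline for every $\lambda$. If $\int_\Omega a>0$, the same holds beyond a threshold value of $\lambda$. If $\int_\Omega a<0$, there are exactly two clines beyond a threshold, one stable and one unstable.

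Existence of the predicted clines for large $\lambda$ was proved in \cite{LNS,NNS}. In one dimension, Nakashima \cite{Na16,Na18} proved uniqueness when $\int_\Omega a\geq0$ and $\lambda$ is large, under further conditions on $a$. For weights with several favourable intervals the conjecture is false: there may be three clines with $\int_\Omega a\geq0$ \cite{NS}, and eight or more with $\int_\Omega a<0$ \cite{BFS,FS,Na20}. Feltrin, Sovrano and Tellini \cite{FST} analysed a symmetric step weight in the whole $(\lambda,\mu)$-plane. They obtained lower bounds for the number of clines, while their exact counts depend on numerically suggested properties of time maps. For pure powers and two-step weights, uniqueness is known \cite{BFZ,Ca}, by arguments that use the homogeneity of the nonlinearity. To our knowledge, the number of clines for $g_1$ and arbitrary $\lambda$ was not known even in the classical setting of a monotone environment \cite{Fi,Ha}.

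We solve this problem, together with its analogue for radial environments. We assume
\begin{itemize}
\item[$(g)$] $g\in\mathcal{C}^3([0,1])$, $g(0)=g(1)=0$, $g''(0)>0$, and $g>0>g'''$ in $(0,1)$.
\end{itemize}
This holds for $g_h$ with $2/3<h\leq1$. The range $h<1/3$ reduces to this one by changing $u$ into $1-u$. Numerical examples in \cite{So} indicate that some restriction on $g$ is needed even for a two-step weight.

The habitat $\Omega$ is an interval $(0,R)$ if $N=1$, and a ball or an annulus centred at the origin if $N\geq2$. We put $r=x$ in the first case and $r=|x|$ in the second. Functions of $r$ are called \emph{radial}, so for $N=1$ all functions are radial. For a radial weight we set
\[
t=\pm\int r^{1-N}\dd r,\qquad q(t)=r^{2N-2}a(r).
\]
The variable $t$ ranges over an interval $(\alpha,\beta)$, with an infinite end corresponding to the centre of a ball. We assume that, for one choice of the sign,
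\begin{itemize}
\item[$(a_1)$] there is $t_0\in(\alpha,\beta)$ such that $q>0$ in $(\alpha,t_0)$ and $q\leq0$ in $(t_0,\beta)$;
\item[$(a_2)$] there is $t_1\in[\alpha,t_0]$ such that $q^{-1/2}$ is convex and nonincreasing in $(\alpha,t_1)$, $q$ is nonincreasing in $(t_1,t_0)$, and $q$ has no upward jump at $t_1$.
\end{itemize}
At one point we also use the condition
\begin{itemize}
\item[$(a_3)$] $\log q$ is concave in $(\alpha,t_1)$.
\end{itemize}
Nothing is assumed about the shape of $a^-$. The following sign-changing weights satisfy $(a_1)$ and $(a_2)$; see Appendix~\ref{app}.
\begin{itemize}
\item[(E1)] $N=1$ and $a$ is monotone. Here $(a_3)$ holds.
\item[(E2)] $\Omega$ is a ball with $2\leq N\leq5$, $a\leq0$ for $r>r_0$, and $a$ is positive, nonincreasing and log-concave for $r<r_0$. Here $(a_3)$ holds if $N=2$.
\item[(E3)] $\Omega$ is a ball with any $N\geq2$, $a\leq0$ for $r>r_0$, and $a$ is a positive constant for $r<r_0$. This includes the environmental pockets of \cite{Nag}.
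\item[(E4)] $N$ is arbitrary, $a\leq0$ for $r<r_0$, and $a$ is positive and nondecreasing for $r>r_0$. Here $(a_3)$ holds.
\end{itemize}

Our first result describes the bifurcation diagram in $\mu$. It concerns all clines, radial or not.

\begin{theorem}\label{T1}
Assume $(g)$, $(a_1)$, $(a_2)$, and fix $\lambda>0$. There exist $0<\mu_1<\mu_0\leq\mu^*\leq+\infty$, with $\mu_0<\mu^*$ whenever $\mu_0$ is finite, such that:
\begin{itemize}
\item[$(i)$] for $\mu\leq\mu_1$ there is no cline, and $1$ is globally attracting;
\item[$(ii)$] for $\mu_1<\mu\leq\mu_0$ there is exactly one cline, which is stable and globally attracting;
\item[$(iii)$] for $\mu_0<\mu<\mu^*$ there is exactly one stable cline; all other clines are unstable and lie below it, and at least one of them is radial;
\item[$(iv)$] for $\mu=\mu^*<+\infty$ there is exactly one cline, which is neutral;
\item[$(v)$] for $\mu>\mu^*$ there is no cline, and $0$ is globally attracting.
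\end{itemize}
The stable cline is radial, decreases strictly with $\mu$, and tends to $1$ as $\mu\downarrow\mu_1$. If $g'(0)=0$, then $\mu_0=\lambda\int_\Omega a^+/\int_\Omega a^-$.
\end{theorem}

The second result counts the unstable clines.

\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, suppose either that $(a_3)$ holds, or that $a$ is as in {\rm(E3)} with $N\leq6$ and $g(s)=s^2(1-s)$. Then for $\mu_0<\mu<\mu^*$ there are exactly two radial clines. In particular, if $N=1$ and $(a_3)$ holds, there are exactly two clines.
\end{theorem}

We next let the migration rate vary.

\begin{theorem}\label{T3}
Assume $(g)$, $(a_1)$, $(a_2)$, and let $\mu=\lambda$.
\begin{itemize}
\item[$(i)$] If $\int_\Omega a=0$, then for every $\lambda>0$ there is exactly one cline. It is stable and globally attracting.
\item[$(ii)$] If $\int_\Omega a>0$, there is $\lambda_1>0$ such that there is no cline for $\lambda\leq\lambda_1$ and exactly one for $\lambda>\lambda_1$. It is stable and globally attracting.
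\item[$(iii)$] If $\int_\Omega a<0$, there are $0<\lambda_*<\lambda_0\leq+\infty$, with $\lambda_0=+\infty$ exactly when $g'(0)=0$, such that the following holds. There is no cline for $\lambda<\lambda_*$ and exactly one for $\lambda=\lambda_*$. For $\lambda_*<\lambda<\lambda_0$ there is exactly one stable cline and at least one unstable radial cline; the latter is unique under the hypotheses of Theorem~\ref{T2}. For $\lambda\geq\lambda_0$ there is exactly one cline, which is stable and globally attracting.
\end{itemize}
\end{theorem}

Thus the whole conjecture of Lou and Nagylaki holds, with sharp thresholds, for every monotone weight on an interval. Its two uniqueness assertions also hold for the weights (E2)--(E4). For $N\geq2$ we do not count nonradial unstable clines when $\int_\Omega a<0$. Combining our theorems with the concave case covers all degrees of dominance.

\begin{corollary}\label{C1}
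Let $g=g_h$ with any $h\in[0,1]$, and let $\lambda,\mu>0$. A monotone weight on an interval admits at most two clines, and at most one of them is semistable. A radially nonincreasing weight as in {\rm(E2)} or {\rm(E3)} admits at most one semistable cline.
\end{corollary}

By reflection we also obtain the exact existence region for the problem studied in \cite{FST}.

\begin{corollary}\label{C2}
Let $\Omega=(0,1)$, $g(s)=s^2(1-s)$ and $\sigma\in(0,1/2)$. Let $a=-1$ in $(\sigma,1-\sigma)$ and $a=1$ elsewhere. Then assertions $(i)$, $(ii)$, $(iv)$, $(v)$ of Theorem~\ref{T1} hold, where $\mu_0=2\sigma\lambda/(1-2\sigma)<\mu^*$ and $\mu_1$ is the least positive root of
\[
\sqrt\mu\,\tan\bigl(\sqrt\mu\,(\tfrac12-\sigma)\bigr)=\sqrt\lambda\,\tanh\bigl(\sqrt\lambda\,\sigma\bigr).
\]
For $\mu_0<\mu<\mu^*$ there are exactly two clines symmetric about $1/2$.
\end{corollary}

Hence there is no gap between the nonexistence and existence thresholds of \cite[Theorems~1.1 and~1.2]{FST}, as conjectured in \cite[Remark~5.1]{FST}. Finally, the difference between (E1) and (E2) is genuine.

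\begin{proposition}\label{P0}
Let $\Omega$ be a ball with $N\geq2$, let $g(s)=s^2(1-s)$ and $\lambda=\mu=1$. There is a radially nonincreasing weight with $\int_\Omega a=0$ which admits at least two clines. The same is true with $\int_\Omega a>0$.
\end{proposition}

The heart of the paper is the inequality $\int_\Omega\alm g''(u)\phi^3<0$, valid at every neutral cline $u$ with principal eigenfunction $\phi$. Counting solutions through the direction of turning points is the method of Korman, Li and Ouyang \cite{KLO} and of Ouyang and Shi \cite{OS}. For autonomous Dirichlet problems they obtain this direction by comparing $\phi$ with $u'$. Here the weight is variable and changes sign, so two further ingredients are needed. One is the monotonicity of $a\phi^2/|\nabla u|^2$ in the favourable region. The other is a different comparison, used when $u$ crosses the inflection point of $g$ in the unfavourable region. The test functions in Section~\ref{sec4} are modelled on those used for ground states, as in \cite{KZ}.

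Section~\ref{sec2} collects facts valid for arbitrary weights. Section~\ref{sec3} determines the direction of turning points, and Section~\ref{sec4} bounds the radial Morse index. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{sec5}, Theorem~\ref{T3} in Section~\ref{sec6}, and the remaining statements in Section~\ref{sec7}.

\section{Barriers and extremal solutions}\label{sec2}

We begin with the consequences of $(g)$.

\begin{lemma}\label{Lg}
There are $0<c<m<1$ such that $g''>0$ in $[0,c)$, $g''<0$ in $(c,1]$, $g'>0$ in $(0,m)$, and $g'<0$ in $(m,1]$. Moreover, $g'/g$ is strictly decreasing in $(0,1)$, and $-g''/g'$ is strictly increasing in $[c,m)$.
\end{lemma}

\begin{proof}
The function $g''$ decreases strictly, $g$ is not convex, and $g'(0)\geq0$. This gives the sign properties and the last assertion. The function $(g')^2-gg''$ is clearly positive in $[c,1)$. In $(0,c)$ its derivative is $g'g''-gg'''>0$, and it is nonnegative at $0$. Hence $(g'/g)'<0$.
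\end{proof}

In particular, $\min g'=g'(1)<0$, $\max g'=g'(c)$, and $g'>g'(0)$ in $(0,c]$.

In the rest of this section, $\alm$ is replaced by an arbitrary sign-changing $w\in L^\infty(\Omega)$, with mean value $\bar w$. By the strong maximum principle, a solution of \eqref{main} is $0$, $1$, or a cline, and two distinct ordered solutions are strictly ordered in $\overline\Omega$. A sub- or supersolution is called \emph{strict} if it is not a solution.

We use the monotone method \cite{Am,Sa} in the following form. If $\underline U\leq\overline U$ are a subsolution and a supersolution with values in $[0,1]$, the solutions of \eqref{evol} starting from them converge to the smallest and to the largest solution in $[\underline U,\overline U]$, respectively. If $\overline U$ is strict, the largest solution $u$ satisfies $\nu_1(u)\geq0$. Indeed, otherwise $u+\eps\phi$, with $\phi>0$ the principal eigenfunction and $\eps>0$ small, would be a subsolution between $u$ and $\overline U$. The same holds for the smallest solution if $\underline U$ is strict.

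Let $\nu_1[V]$ be the principal Neumann eigenvalue of $-\Delta-V$. For $k\in\mathbb{R}$ and any $w\in L^\infty(\Omega)$, set
\[
\Lambda(k;w)=-\frac{\nu_1[kw]}{k}\quad\text{if }k\neq0,\qquad \Lambda(0;w)=\bar w .
\]
The map $V\mapsto\nu_1[V]$ is of class $\mathcal{C}^1$, and its derivative at $0$ is $V\mapsto-\bar V$. Hence $\Lambda$ is jointly continuous. It is also strictly increasing in $w$. There is a function $z_k$ with
\begin{equation}\label{zk}
\Delta z_k+k|\nabla z_k|^2+w=\Lambda(k;w),\qquad \partial_nz_k=0;
\end{equation}
for $k\neq0$, $e^{kz_k}$ is the principal eigenfunction. We write $\Lambda_0=\Lambda(g'(0);w)$ and $\Lambda_1=\Lambda(g'(1);w)$. For sign-changing $w$ the function $z_k$ is not constant, and integrating \eqref{zk} gives
\begin{equation}\label{order}
\Lambda_1<\bar w\leq\Lambda_0 .
\end{equation}

The function $H(s)=\int_c^s\mathrm{d}y/g(y)$ maps $(0,1)$ onto $\mathbb{R}$. If $0<u<1$ and $v=H(u)$, then
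\begin{equation}\label{hopf}
\Delta u+wg(u)=g(u)\bigl(\Delta v+g'(u)|\nabla v|^2+w\bigr).
\end{equation}

\begin{lemma}\label{Lbar}
The following assertions hold.
\begin{itemize}
\item[$(i)$] If $\Lambda_0\geq0$, there are arbitrarily small positive strict subsolutions. If $\Lambda_0<0$, there are arbitrarily small $U>0$ with $\partial_nU=0$ and $\operatorname{ess\,sup}(\Delta U+wg(U))<0$. If $\Lambda_1<0$, there are strict supersolutions $U<1$ arbitrarily close to $1$.
\item[$(ii)$] If $u$ is a cline, then $\Lambda(k;w)<0$ for $k\leq\min g'(u)$ and $\Lambda(k;w)>0$ for $k\geq\max g'(u)$. In particular, $\Lambda_1<0$.
\item[$(iii)$] Let $u_n$ be clines for weights $w_n$ converging to some $w$ in $L^\infty(\Omega)$. A subsequence converges in $W^{2,N+1}$ to a solution for $w$. If the limit is the constant $j\in\{0,1\}$, then $\Lambda(g'(j);w)=0$.
\item[$(iv)$] There is at most one cline with $u\geq c$ in $\Omega$.
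\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{zk} and \eqref{hopf}, the function $U=H^{-1}(z_k+T)$ satisfies
\[
\Delta U+wg(U)=g(U)\bigl(\Lambda(k;w)+(g'(U)-k)|\nabla z_k|^2\bigr).
\]
Take $k=g'(0)$ and $T\to-\infty$, or $k=g'(1)$ and $T\to+\infty$.

$(ii)$ With $v=H(u)$ and $\rho=e^{k(v+z_k)}$, we have
\[
\operatorname{div}\bigl(\rho\nabla(v-z_k)\bigr)=\rho\bigl((k-g'(u))|\nabla v|^2-\Lambda(k;w)\bigr).
\]
Now integrate. The inequalities are strict because $u$ is not constant and $g'$ takes each value at most twice.

$(iii)$ Compactness follows from elliptic estimates. For the last claim, apply $(ii)$ with $k=\min g'(u_n)$ and $k=\max g'(u_n)$, and pass to the limit.

$(iv)$ This is the classical argument for concave nonlinearities. Let $u_1,u_2\geq c$ be clines, $v_i=H(u_i)$ and $y=v_1-v_2$. Then
\[
\Delta y+g'(u_1)\nabla(v_1+v_2)\cdot\nabla y+\bigl(g'(u_1)-g'(u_2)\bigr)|\nabla v_2|^2=0 .
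\]
Since $g'$ decreases strictly in $[c,1]$, the last term has the form $-e(x)y$ with $e\geq0$ bounded. By the maximum principle $y$ is constant. A nonzero constant would force $\nabla v_2\equiv0$, which is impossible.
\end{proof}

\begin{lemma}\label{Lext}
The following assertions hold.
\begin{itemize}
\item[$(i)$] If there is a cline, then there is a largest cline, and it is semistable.
\item[$(ii)$] If $\Lambda_1<0\leq\Lambda_0$, then clines exist, and each of them lies above a semistable cline. If there is only one cline, it is globally attracting.
\item[$(iii)$] If there is no cline, then $1$ is globally attracting when $\Lambda_1\geq0$, and $0$ is globally attracting when $\Lambda_1<0$.
\end{itemize}
\end{lemma}

\begin{proof}
If a cline exists, then $\Lambda_1<0$, and by Lemma~\ref{Lbar}$(iii)$ the clines are uniformly bounded away from $1$. They all lie below one strict supersolution $U<1$, and the largest solution in $[0,U]$ proves $(i)$. Under the hypothesis of $(ii)$, the barriers of Lemma~\ref{Lbar}$(i)$ enclose a cline. Given any cline, the smallest solution above a strict positive subsolution lying below it is semistable.

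A solution of \eqref{evol} with admissible datum takes values in $(0,1)$ at positive times. At time $1$ it therefore lies above a positive subsolution if $\Lambda_0\geq0$, and below a supersolution less than $1$ if $\Lambda_1<0$. The assertions on attraction follow by comparison and \eqref{order}.
\end{proof}

\section{Analysis of neutral clines}\label{sec3}

From now on we assume $(a_1)$ and $(a_2)$. Given a cline $u$, we write $\LL=\Delta+\alm g'(u)$.

Every semistable cline is radial. Indeed, if $N\geq2$, the derivative of $u$ along a one-parameter group of rotations is a weak Neumann solution of $\LL\zeta=0$ with zero mean. The kernel of $\LL$ is trivial or is spanned by a positive function, so $\zeta=0$.

In this section and the next, $q$ stands for $r^{2N-2}\alm$, which satisfies the same hypotheses as $r^{2N-2}a$. Primes on radial functions denote derivatives in $t$, and $g,g',g''$ are evaluated at $u$. A radial cline satisfies
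\[
u''+qg=0\quad\text{in }(\alpha,\beta),\qquad u'(\alpha)=u'(\beta)=0,
\]
where values at the ends are understood as limits. For bounded radial $F$, the integrals $\int_\Omega\alm F\dd x$ and $\int_\alpha^\beta qF\dd t$ differ by a fixed positive factor. We put
\[
p(t):=-u'(t)=\int_\alpha^tqg=-\int_t^\beta qg .
\]
Thus $p$ is positive and strictly increasing in $(\alpha,t_0]$, and nonnegative and nonincreasing in $[t_0,\beta)$. So $u$ decreases strictly, except that it may be constant in a final subinterval of $(t_0,\beta)$.

\begin{lemma}\label{Lm}
A radial cline with $u(t_0)\geq m$ is stable.
\end{lemma}

\begin{proof}
Let $z=g(\max\{u,m\})>0$. Since $g'(m)=0$, we have $z\in W^{2,N+1}$ and $\partial_nz=0$. In $\{u>m\}$ we have $\LL z=g''|\nabla u|^2$, which is nonpositive and not identically zero. Almost everywhere in $\{u\leq m\}$ we have $\LL z=g(m)\alm g'\leq0$, because there $t\geq t_0$. Testing with the principal eigenfunction gives $\nu_1(u)>0$.
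\end{proof}

Now let $u$ be a neutral cline. Its principal eigenfunction $\phi$ is radial and bounded away from zero, and
\begin{equation}\label{lin}
\phi''+qg'\phi=0,\qquad\phi'(\alpha)=\phi'(\beta)=0 .
\end{equation}
By Lemma~\ref{Lm}, $u<m$ in $[t_0,\beta)$. Hence $\phi''\geq0$ and $\phi''\not\equiv0$ there, so that
\begin{equation}\label{ext}
\phi'(t_0)<0,\qquad \phi'\leq0\quad\text{in }[t_0,\beta).
\end{equation}

\begin{lemma}\label{LY}
The function $Y=q\phi^2/p^2$ is nonincreasing in $(\alpha,t_0)$.
\end{lemma}

\begin{proof}
The function $\omega=\phi p'-\phi'p=qg\phi-\phi'p$ has locally bounded variation in $(\alpha,t_0)$. By \eqref{lin},
\begin{equation}\label{domega}
\mathrm{d}\omega=g\phi\dd q .
\end{equation}

\smallskip\noindent\textit{Step 1. The interval $(t_1,t_0)$.} Here $\omega$ is nonincreasing, and $\omega(t_0^-)>0$ by \eqref{ext}. Thus $(p/\phi)'=\omega/\phi^2>0$. Since $q$ is nonincreasing, so is $Y$.

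\smallskip\noindent\textit{Step 2. The interval $(\alpha,t_1)$.} Put $y=q^{-1/2}$ and $P=yp$, so that $Y=(\phi/P)^2$. Let
\[
D=\phi P'-\phi'P=y\omega+y'p\phi .
\]
Using \eqref{domega} and the relations $yq'=-2y'q$ and $\omega+(p\phi)'=2qg\phi$, we find
\[
\mathrm{d}D=\bigl(yq'g\phi+2y'qg\phi\bigr)\dd t+p\phi\dd y'=p\phi\dd y'\geq0,
\]
because $y$ is convex. If $D$ were negative at some point, it would be negative to the left of that point. The positive function $P/\phi$ would be decreasing there, and $P$ could not tend to $0$ at $\alpha$. But $q$ is nondecreasing in $(\alpha,t_1)$, so
\[
P(t)\leq(\max g)\int_\alpha^t\sqrt q\longrightarrow0\qquad\text{as }t\to\alpha,
\]
since $\sqrt q\,|\mathrm{d}t|=\sqrt{\alm}\,|\mathrm{d}r|$. Therefore $D\geq0$, and $Y$ is nonincreasing in $(\alpha,t_1)$.

Finally, $Y$ has no upward jump at $t_1$, because $q$ has none.
\end{proof}

\begin{proposition}\label{Pkey}
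Every neutral cline $u$, with principal eigenfunction $\phi>0$, satisfies
\[
\int_\Omega\alm\,g(u)\,\phi\dd x>0,\qquad\int_\Omega\alm\,g''(u)\,\phi^3\dd x<0 .
\]
\end{proposition}

\begin{proof}
Let $\kappa_0$ be the value of $g'/g$ at $u(t_0)$. It is positive, since $u(t_0)<m$. By Lemma~\ref{Lg}, $q(\kappa_0g-g')\geq0$ everywhere, with strict inequality in $(\alpha,t_0)$. Since $\int_\alpha^\beta qg'\phi=0$ by \eqref{lin}, the first inequality follows.

For the second, we start from the identity $(g\phi'-g'u'\phi)'=-g''p^2\phi$, which gives
\begin{equation}\label{id}
\int_\alpha^\beta g''p^2\phi\dd t=0 .
\end{equation}
Hence $u$ takes values on both sides of $c$. There is thus $t_c$ such that $g''(u)<0$ in $(\alpha,t_c)$ and $g''(u)>0$ in $(t_c,\beta)$.

\smallskip\noindent\textit{Case 1. $t_c\leq t_0$.} Let $\kappa=Y(t_c^-)\geq0$. By Lemma~\ref{LY} and $(a_1)$, the function $q\phi^2-\kappa p^2$ is nonnegative in $(\alpha,t_c)$ and nonpositive in $(t_c,\beta)$. It is negative wherever $q<0$. By \eqref{id},
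\[
\int_\alpha^\beta qg''\phi^3=\int_\alpha^\beta g''\phi\,(q\phi^2-\kappa p^2)<0 .
\]

\smallskip\noindent\textit{Case 2. $t_c>t_0$.} Let $t_2$ be the last zero of $\phi'$ in $[\alpha,t_0]$. By \eqref{ext}, we have $t_2<t_0$ and $\phi'\leq0$ in $(t_2,\beta)$, with strict inequality in $(t_2,t_0]$. Moreover,
\begin{equation}\label{id2}
\int_{t_2}^\beta qg'\phi\dd t=\phi'(t_2)-\phi'(\beta)=0 .
\end{equation}
If $u(t)\geq m$, then $t<t_0$ and $\phi''\geq0$ in $(\alpha,t)$. Hence $\phi'(t)\geq0$, and so $t\leq t_2$. It follows that $g'(u)>0$ in $(t_2,\beta)$, and there we can define
\[
Z=-\frac{g''(u)}{g'(u)}\,\phi^2 .
\]
By Lemma~\ref{Lg} and the monotonicity of $u$ and $\phi$, the function $Z$ is positive and strictly decreasing in $(t_2,t_c)$. It is nonpositive in $[t_c,\beta)$. With $\kappa=Z(t_0)>0$, we therefore have $q(Z-\kappa)\geq0$ in $(t_2,\beta)$, with strict inequality in $(t_2,t_0)$. By \eqref{id2},
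\[
-\int_{t_2}^\beta qg''\phi^3=\int_{t_2}^\beta qg'\phi\,(Z-\kappa)>0 .
\]
In the remaining interval $(\alpha,t_2)$ we have $q>0>g''$. The proof is complete.
\end{proof}

\begin{corollary}\label{Cfold}
Let $u$ be a neutral cline for the parameters $(\lambda,\mu)$.
\begin{itemize}
\item[$(i)$] For fixed $\lambda$, the solutions near $(\mu,u)$ form a $\mathcal{C}^2$ curve $(\mu(\eps),u(\eps))$, with $u(\eps)=u+\eps\phi+o(\eps)$, $\dot\mu(0)=0$ and $\ddot\mu(0)<0$. For small $\eps>0$ the cline $u(\eps)$ is stable. For small $\eps<0$ it is a strict supersolution for the parameters $(\lambda,\mu)$, and $u(\eps)<u$.
\item[$(ii)$] If $\mu=\lambda$ and the two parameters vary together, the solutions near $(\lambda,u)$ form a $\mathcal{C}^2$ curve $(\lambda(\eps),u(\eps))$ with $\dot\lambda(0)=0$ and $\ddot\lambda(0)>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the map $u\mapsto\Delta u+\alm g(u)$ from $\{u\in W^{2,N+1}:\partial_nu=0\}$ to $L^{N+1}$, which is of class $\mathcal{C}^3$ near a cline. Its derivative $\LL$ has kernel spanned by $\phi$, and its range is the annihilator of $\phi$. The derivative with respect to the parameter is $-a^-g(u)$ in case $(i)$ and $ag(u)$ in case $(ii)$. Neither lies in the range, by Proposition~\ref{Pkey} in the second case. The turning point theorem \cite[Theorem~3.2]{CR} then gives the curves, with $\dot u(0)=\phi$ and with the parameter stationary at $\eps=0$. Differentiating the equation twice and testing with $\phi$ gives, respectively,
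\[
\ddot\mu(0)=\frac{\int_\Omega\alm g''(u)\phi^3}{\int_\Omega a^-g(u)\phi}<0,\qquad
\ddot\lambda(0)=-\frac{\int_\Omega\lambda a\,g''(u)\phi^3}{\int_\Omega a\,g(u)\phi}>0 .
\]

In case $(i)$, one differentiation gives
\[
-\bigl(\Delta+a_{\lambda,\mu(\eps)}g'(u(\eps))\bigr)\dot u(\eps)=-\dot\mu(\eps)\,a^-g(u(\eps)).
\]
For small $\eps>0$ we have $\dot u(\eps)>0$ and $\dot\mu(\eps)<0$. Testing with the principal eigenfunction shows that $u(\eps)$ is stable. The last assertion of $(i)$ holds because $\mu(\eps)<\mu$.
\end{proof}

\section{Analysis of the second radial eigenvalue}\label{sec4}

For a radial cline $u$, let $\nu_2(u)$ be the second Neumann eigenvalue of $-\LL$ among radial functions.

\begin{proposition}\label{Pindex}
Under the hypotheses of Theorem~\ref{T2}, every radial cline satisfies $\nu_2(u)>0$.
\end{proposition}

\begin{proof}
Suppose that $\nu_2(u)\leq0$, and let $\phi$ be a corresponding eigenfunction. Then $\phi\LL\phi\geq0$. Moreover, $\phi$ has exactly one zero $\xi\in(\alpha,\beta)$, which is simple, and it does not vanish at the ends. We take $\phi>0$ in $(\xi,\beta)$.

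By Lemma~\ref{Lm}, $u(t_0)<m$. Hence $\phi''\geq0$ in $(\max\{\xi,t_0\},\beta)$, and so $\phi'\leq0$ there. It follows that
\begin{equation}\label{xi}
\xi<t_0,\qquad\phi'(t_0)\leq0 .
\end{equation}

\smallskip\noindent\textit{Case 1. Condition $(a_3)$ holds.} Let $\kappa=0$ if $\xi\geq t_1$, and $\kappa=p(\xi)$ if $\xi<t_1$. Put $z=p-\kappa$ and $\omega=\phi z'-\phi'z$. In $(\alpha,t_0)$,
\begin{equation}\label{dom2}
\mathrm{d}\omega=\phi\,\bigl(g\dd q-\kappa qg'\dd t\bigr)-z\,(\phi''+qg'\phi)\dd t,
\end{equation}
and $\phi''+qg'\phi$ vanishes or has the sign of $\phi$. Since $z'=qg>0$ and $z(t_0)>0$, \eqref{xi} gives $\omega(t_0^-)\geq0$.

If $\xi\geq t_1$, then $\omega(\xi)=-\phi'(\xi)p(\xi)<0$, and $\mathrm{d}\omega\leq0$ in $(\xi,t_0)$. This is a contradiction.

If $\xi<t_1$, then $z$ has the sign of $\phi$ in $(\alpha,t_0)$, and $\omega(\xi)=0$. In $(\alpha,t_1)$, \eqref{dom2} gives
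\[
\omega'\leq qg\phi\,\ell,\qquad\text{where }\ \ell:=\frac{q'}{q}-\kappa\,\frac{g'(u)}{g(u)}
\]
and $q'$ is the right derivative. By $(a_3)$ and Lemma~\ref{Lg}, $\ell$ is strictly decreasing.

Suppose that $\ell(\xi)>0$. Then $\omega$ decreases strictly in $(\alpha,\xi)$, so its limit at $\alpha$ is positive. This is impossible, because $\omega=qg\phi-\phi'z$ with $\phi<0$ near $\alpha$ and $\phi'(\alpha)=0$.

Suppose that $\ell(\xi)\leq0$. Then $\omega$ decreases strictly in $(\xi,t_1)$. Moreover $g'(u(\xi))\geq0$, because $q'(\xi)\geq0$. Hence $g'(u)>0$ to the right of $\xi$, and \eqref{dom2} gives $\mathrm{d}\omega\leq0$ in $[t_1,t_0)$ as well. Thus $\omega(t_0^-)<0$, again a contradiction.

\smallskip\noindent\textit{Case 2. The weight is as in {\rm(E3)}, $N\leq6$ and $g(s)=s^2(1-s)$.} By Case~1 we may assume $N\geq3$. We now work in the variable $r$, so primes denote derivatives in $r$ and $\xi<r_0$ is a radius. Let $\gamma>0$ be the value of $\alm$ for $r<r_0$, and set
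\[
K(s)=\frac{sg'(s)}{g(s)}-1=\frac{1-2s}{1-s},\qquad G(s)=\frac{s^3}{3}-\frac{s^4}{4},\qquad\theta=-\frac{ru'}{u}.
\]
We have $\LL u=\alm gK(u)$ in $\Omega$, and $\LL(-ru')=2\gamma g$ for $r<r_0$.

We claim that $W:=r^{N-1}u^2\theta'$ is positive in $(0,r_0]$, taking left limits at $r_0$. We have $W(0)=0$ and $W'=\gamma r^{N-1}ug\,(2-\theta K(u))$. So $W>0$ as long as $u\geq1/2$. For the other points, write $W=Q+\gamma r^N(ug-2G)$, where
\[
Q=r^N\bigl((u')^2+2\gamma G\bigr)+(N-2)r^{N-1}uu'
\]
is the Pohozaev function. It satisfies $Q(0)=0$ and
\[
Q'=\gamma r^{N-1}u^3\Bigl(\frac{6-N}{3}+\frac{N-4}{2}\,u\Bigr)>0\qquad\text{for }3\leq N\leq6 .
\]
Since $ug-2G=u^3/3-u^4/2>0$ when $u<1/2$, the claim follows.

Let $\kappa=\theta(\xi)>0$ and $z=u(\theta-\kappa)$. By the claim, $z$ has the sign of $\phi$ in $(0,r_0]$. The function $\omega=r^{N-1}(\phi z'-\phi'z)$ vanishes at $0$ and at $\xi$. In $(0,r_0)$ it satisfies
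\[
\omega'\leq\gamma r^{N-1}g\phi\,\ell,\qquad\ell:=2-\kappa K(u),
\]
and $\ell$ is strictly decreasing. If $\ell(\xi)\geq0$, then $\omega'<0$ in $(0,\xi)$, which is impossible. Hence $\ell(\xi)<0$. This gives $\omega(r_0^-)<0$, and also $K(u)>0$ for $r\geq\xi$.

For $r>r_0$ we therefore have $\LL u\leq0\leq\LL\phi$. Thus $r^{N-1}(u\phi'-u'\phi)$ is nondecreasing there, and it vanishes on $\partial\Omega$. Consequently, at $r=r_0^-$,
\[
\frac{\phi'}{\phi}\leq\frac{u'}{u}<\frac{u'}{u}+\frac{\theta'}{\theta-\kappa}=\frac{z'}{z}.
\]
This says that $\omega(r_0^-)>0$, a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{sec5}

Fix $\lambda>0$. The numbers $\Lambda_0$ and $\Lambda_1$ associated with $w=\alm$ are continuous and strictly decreasing functions of $\mu\geq0$, and they are positive at $\mu=0$. Let $\mu^\#=\lambda\int_\Omega a^+/\int_\Omega a^-$. By \eqref{order}, $\Lambda_1$ has a unique zero $\mu_1\in(0,\mu^\#)$, and
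\[
\mu_0:=\sup\{\mu:\Lambda_0\geq0\}\geq\mu^\#,
\]
with equality if $g'(0)=0$. We let $\mu^*$ be the supremum of those $\mu$ for which a cline exists.

\begin{proposition}\label{Puniq}
For every $\mu>0$ there is at most one semistable cline. If there is one, then there is a stable cline for every parameter in $(\mu_1,\mu)$. These stable clines depend continuously on the parameter, decrease strictly with it, and tend to $1$ as it tends to $\mu_1$.
\end{proposition}

\begin{proof}
First let $u$ be stable. By the implicit function theorem, it extends to a branch of stable clines $u_\eta$, defined for parameters $\eta$ in a maximal interval $(\eta_-,\mu]$ with $\eta_-\geq0$. Along this branch,
\[
-\bigl(\Delta+a_{\lambda,\eta}g'(u_\eta)\bigr)\partial_\eta u_\eta=-a^-g(u_\eta),
\]
so $\partial_\eta u_\eta<0$ by stability. As $\eta\downarrow\eta_-$, the clines $u_\eta$ increase to a solution $u_-\geq u$ with $\nu_1(u_-)\geq0$.

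Suppose that $u_-$ is a cline. Then $\eta_->0$, as one sees by integrating the equation. The cline $u_-$ is not stable, by maximality of the interval. It is not neutral either: by Corollary~\ref{Cfold}$(i)$, no solution near a neutral cline has a larger value of the parameter. Therefore $u_-\equiv1$, and $\eta_-=\mu_1$ by Lemma~\ref{Lbar}$(iii)$.

Two stable clines at $\mu$ thus give two branches over $(\mu_1,\mu]$, both tending to $1$. By Lemma~\ref{Lbar}$(iv)$, these branches coincide near $\mu_1$. The set where they coincide is closed, and it is open by the implicit function theorem. Hence they coincide everywhere, and stable clines are unique.

Finally, by Corollary~\ref{Cfold}$(i)$, a neutral cline at $\mu$ is also the limit of stable clines whose parameters increase to $\mu$. So every semistable cline at $\mu$ equals $\lim_{\eta\uparrow\mu}u_\eta$, and all the assertions follow.
\end{proof}

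To find and count the unstable radial clines we use shooting. Extend $g$ by zero outside $[0,1]$, and let $[R_0,R]$ be the range of $r$. For $s\in(0,1)$, let $u(r;s)$ solve
\[
(r^{N-1}u_r)_r+r^{N-1}\alm g(u)=0,\qquad u(R_0)=s,\quad u_r(R_0)=0,
\]
and put $\Phi(s)=u_r(R;s)$. The function $\Phi$ is continuous. If $u(\cdot;s)$ reaches $0$ or $1$, it does so with nonzero slope, and $r^{N-1}u_r$ is constant afterwards. Hence the zeros of $\Phi$ in $(0,1)$ correspond exactly to the radial clines.

Near such a zero $\Phi$ is of class $\mathcal{C}^1$, and $\Phi'(s)=\psi_r(R)$, where $\psi$ is the radial solution of $\LL\psi=0$ with $\psi(R_0)=1$ and $\psi_r(R_0)=0$. By Sturm--Liouville theory,
\begin{equation}\label{sturm}
\Phi'(s)>0\ \text{ if }\nu_1(u)>0,\qquad\Phi'(s)<0\ \text{ if }\nu_1(u)<0<\nu_2(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
$(i)$ Here $\Lambda_1\geq0$, so Lemmas~\ref{Lbar}$(ii)$ and~\ref{Lext}$(iii)$ apply.

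\smallskip\noindent$(ii)$ Here $\Lambda_1<0\leq\Lambda_0$. By Lemma~\ref{Lext}, clines exist and each lies between two semistable clines. By Proposition~\ref{Puniq} there is exactly one cline $u$, and it is then globally attracting. If $u$ were neutral, Corollary~\ref{Cfold}$(i)$ would give a positive supersolution less than $u$. Together with a small positive subsolution, this would produce a second cline. So $u$ is stable. In particular, if $\mu_0$ is finite, the implicit function theorem gives $\mu^*>\mu_0$.

\smallskip\noindent$(iii)$ There is a cline for some parameter larger than $\mu$, and hence a semistable one. By Proposition~\ref{Puniq} there is a stable cline $\bar u$ at $\mu$, and all other clines are unstable. By Lemma~\ref{Lext}$(i)$, $\bar u$ is the largest cline.

By \eqref{sturm}, $\Phi<0$ just to the left of $\bar s=\bar u(R_0)$. To obtain a second radial cline, it suffices to show that $\Phi(s)>0$ for small $s$. Recall that $\Lambda_0<0$. If $g'(0)>0$, this means that $\nu_1[g'(0)\alm]>0$. Then $u(\cdot;s)/s$ converges in $\mathcal{C}^1$, as $s\to0$, to a positive solution $\psi$ of the equation linearized at $0$, and $\psi_r(R)>0$. If $g'(0)=0$, then $u(\cdot;s)/s\to1$ and $g(u(\cdot;s))/g(s)\to1$ uniformly. Hence
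\[
\frac{R^{N-1}\Phi(s)}{g(s)}\longrightarrow-\int_{R_0}^Rr^{N-1}\alm\dd r>0 .
\]

\smallskip\noindent$(iv)$ At $\mu^*$ both $\Lambda_0$ and $\Lambda_1$ are negative, so a cline exists by Lemma~\ref{Lbar}$(iii)$. The largest cline $\bar u$ is neutral, since a stable cline would persist beyond $\mu^*$. Suppose that $u$ is another cline. Then $u<\bar u$ in $\overline\Omega$, and Corollary~\ref{Cfold}$(i)$ gives a strict supersolution $U$ with $u<U<\bar u$. The largest solution in $[0,U]$ is a second semistable cline, which contradicts Proposition~\ref{Puniq}.

\smallskip\noindent$(v)$ This follows from the definition of $\mu^*$ and Lemma~\ref{Lext}$(iii)$.

\smallskip
The remaining assertions were established in Section~\ref{sec3}, in Proposition~\ref{Puniq}, and at the beginning of this section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Every zero of $\Phi$ in $(0,1)$ other than $\bar s$ is smaller than $\bar s$ and corresponds to an unstable cline. By Proposition~\ref{Pindex} and \eqref{sturm}, $\Phi'<0$ at each such zero. Suppose that there are two of them, $s_1<s_2$. Then $\Phi$ is negative just to the right of $s_1$ and positive just to the left of $s_2$. The first zero of $\Phi$ in $(s_1,s_2)$ therefore has $\Phi'\geq0$, a contradiction. So there is at most one unstable radial cline, and Theorem~\ref{T1}$(iii)$ provides one.
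\end{proof}

\section{The case $\mu=\lambda$: Proof of Theorem~\ref{T3}}\label{sec6}

Theorem~\ref{T1}$(i)$ applies when $\Lambda_1\geq0$, and Theorem~\ref{T1}$(ii)$ applies when $\Lambda_1<0\leq\Lambda_0$. For $k\neq0$, the function $\lambda\mapsto\nu_1[\lambda ka]$ is concave, vanishes at $0$ with slope $-k\bar a$, and tends to $-\infty$. If $k\bar a<0$, it is therefore positive up to a unique positive zero and negative afterwards.

\begin{proof}[Proof of Theorem~\ref{T3}]
$(i)$ By \eqref{order}, $\Lambda_1<0\leq\Lambda_0$ for every $\lambda$.

\smallskip\noindent$(ii)$ We have $\Lambda_0>0$, and $\Lambda_1$ has the sign of $\nu_1[\lambda g'(1)a]$. We take for $\lambda_1$ the positive zero of this function.

\smallskip\noindent$(iii)$ Now $\Lambda_1<0$ for every $\lambda$. Let $\lambda_0$ be the positive zero of $\nu_1[\lambda g'(0)a]$ if $g'(0)>0$, and let $\lambda_0=+\infty$ otherwise. Then $\Lambda_0\geq0$ exactly when $\lambda\geq\lambda_0$, which settles that range. Let $E$ be the set of $\lambda>0$ for which a cline exists.

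\smallskip\noindent\textit{Step 1. $E$ is nonempty and $\lambda_*:=\inf E>0$.} Extend $g$ by zero, let $G(s)=\int_0^sg$, and consider
\[
\mathcal{E}(u)=\int_\Omega\Bigl(\tfrac12|\nabla u|^2-\lambda aG(u)\Bigr)\dd x .
\]
Truncation to $[0,1]$ does not increase $\mathcal{E}$. So $\mathcal{E}$ has a minimizer in $H^1(\Omega)$ with values in $[0,1]$, which solves \eqref{main}. We have $\mathcal{E}(0)=0<\mathcal{E}(1)$. A fixed nonnegative, nonzero test function supported in $\{a>0\}$ has negative energy for large $\lambda$, and then the minimizer is a cline. On the other hand, by Lemma~\ref{Lbar}$(ii)$, a cline can exist only if $\nu_1[\lambda g'(c)a]<0$. This fails for small $\lambda$.

\smallskip\noindent\textit{Step 2. $E=[\lambda_*,+\infty)$.} The set $E$ is closed, by Lemma~\ref{Lbar}$(iii)$ and because $[\lambda_0,+\infty)\subset E$. If $\lambda\in E$, the largest cline is stable or neutral. By the implicit function theorem or by Corollary~\ref{Cfold}$(ii)$, the set $E$ contains a right neighbourhood of $\lambda$. The claim follows.

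\smallskip\noindent\textit{Step 3. Conclusion.} At $\lambda_*$ there is no stable cline, since it would persist for smaller $\lambda$. So Theorem~\ref{T1}$(iv)$ applies there, and $\lambda_*<\lambda_0$.

Let $\lambda\in(\lambda_*,\lambda_0)$. Then case $(iii)$ or case $(iv)$ of Theorem~\ref{T1} applies. In case $(iv)$ there would be a single cline $u$, and it would be neutral. By Lemma~\ref{Lbar}$(iii)$, clines with parameters $\lambda_n\uparrow\lambda$ would converge to $u$, contrary to Corollary~\ref{Cfold}$(ii)$. Hence case $(iii)$ applies, and Theorem~\ref{T2} gives the exact count.
\end{proof}

\section{Other degrees of dominance, symmetric weights, and a counterexample}\label{sec7}

\begin{proof}[Proof of Corollary~\ref{C1}]
For $h>2/3$, apply Theorems~\ref{T1} and~\ref{T2}. For $1/3\leq h\leq2/3$, the derivative $g_h'$ decreases strictly in $[0,1]$, and the proof of Lemma~\ref{Lbar}$(iv)$ shows that there is at most one cline. For $h<1/3$, the function $1-u$ is a cline for the nonlinearity $g_{1-h}$ and the weight $-a$, with $\lambda$ and $\mu$ interchanged and with the same linearization. The weight $-a$ is of type (E1) or (E4), so the theorems apply again.
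\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Symmetric clines on $(0,1)$ are the reflections of clines on $(0,1/2)$, where the weight is monotone. Let $\mu_1,\mu_0,\mu^*$ be the thresholds for the half interval. Theorem~\ref{T2} gives the last assertion.

Principal eigenfunctions of symmetric potentials are symmetric. Hence the numbers $\Lambda_0$ and $\Lambda_1$, and the number $\nu_1(u)$ for symmetric $u$, are the same on both intervals. The barriers of Lemma~\ref{Lbar}$(i)$ are symmetric, and the supersolutions of Corollary~\ref{Cfold}$(i)$ extend by reflection. The smallest and the largest solution between symmetric barriers are symmetric. The proofs of $(i)$, $(ii)$, $(iv)$ and $(v)$ in Theorem~\ref{T1} compare an arbitrary cline only with such extremal solutions, so they apply unchanged on $(0,1)$.

Finally, $\mu_0=\mu^\#$, and $\mu_1$ is the value for which $\psi''=\alm\psi$ has a positive Neumann solution on $(0,1/2)$. Matching $\cosh(\sqrt\lambda\,x)$ with a multiple of $\cos(\sqrt\mu\,(\frac12-x))$ at $x=\sigma$ gives the stated equation.
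\end{proof}

\begin{proof}[Proof of Proposition~\ref{P0}]
By Theorem~\ref{T3}$(iii)$, there is a weight $w_0$ with negative mean, equal to a positive constant for $r<r_0$ and to a negative constant for $r>r_0$, which admits a cline $u_0$. By Lemma~\ref{Lbar}$(i)$, there are $\delta>0$ and $U$ with $0<U<u_0$, $\partial_nU=0$ and $\Delta U+w_0g(U)\leq-\delta$.

Let $\Gamma\geq0$ be radial and smooth away from the origin, equal to $\log\log(1/r)$ near $0$ and to zero near $\partial\Omega$. Since $N\geq2$, we have $\Delta\Gamma\leq-(r\log r)^{-2}$ near $0$. Hence $\Delta\Gamma+C\Gamma$ is bounded above, where $C=\|w_0\|_\infty\|g'\|_\infty$. For small $\eta>0$, the function $U+\eta\Gamma$ is thus a supersolution wherever it is less than $1$. So $\overline U=\min\{1,U+\eta\Gamma\}$ is a weak supersolution, and it equals $1$ in a ball $B_\eps$ with $\eps<r_0$.

Because $g(1)=0$, the function $\overline U$ remains a supersolution for $a=w_0+M\chi_{B_\eps}$, for every $M>0$. This weight is radially nonincreasing. Choose $M$ so that $\int_\Omega a$ is zero, or any prescribed positive number. Then $\Lambda_0\geq0$, so there is a cline $u_1\leq\overline U$, and consequently $\Lambda_1<0$. Since $u_0$ is a subsolution for $a$, there is also a cline $u_2\geq u_0$. On $\partial\Omega$ we have $u_1\leq U<u_0\leq u_2$, so these two clines are distinct.
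\end{proof}

\appendix
\section{Verification of the examples}\label{app}

In (E1) and (E4), orient $t$ so that the favourable region comes first. Then $q$ is nonincreasing in that region, and we take $t_1=\alpha$. Condition $(a_3)$ is void.

In (E2) and (E3), let $t$ increase with $r$. For $r<r_0$, put $b=-ra_r/a\geq0$. Log-concavity means that $b/r$ is nondecreasing. Thus $b(0^+)=0$ and $\mathrm{d}b\geq b\dd r/r$ as measures. Since
\[
\frac{\mathrm{d}\log q}{\mathrm{d}\log r}=2N-2-b,
\]
the function $q$ increases in the interval $(0,r_1)$ where $b<2N-2$, and is nonincreasing in $(r_1,r_0)$. If $N=2$, then $t=\log r$, and this formula also proves $(a_3)$. In $(0,r_1)$ we have
\[
-\frac{\mathrm{d}}{\mathrm{d}t}\,q^{-1/2}=\frac{2N-2-b}{2r\sqrt a}=:\Theta>0,
\]
and
\[
\mathrm{d}\log\Theta\leq\Bigl(-\frac{b}{2N-2-b}-1+\frac b2\Bigr)\frac{\mathrm{d}r}{r}
=\frac{b(2N-2-b)-4(N-1)}{2(2N-2-b)}\,\frac{\mathrm{d}r}{r}.
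\]
The numerator is negative if $b\equiv0$. In general it is at most $(N-1)^2-4(N-1)$, which is nonpositive for $N\leq5$. In both cases $\Theta$ is nonincreasing, so $q^{-1/2}$ is convex in $t$, and $(a_2)$ holds.

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976) 620--709.

\bibitem{BFS} A.~Boscaggin, G.~Feltrin, E.~Sovrano, High multiplicity and chaos for an indefinite problem arising from genetic models, Adv. Nonlinear Stud. 20 (2020) 675--699.

\bibitem{BFZ} A.~Boscaggin, G.~Feltrin, F.~Zanolin, Uniqueness of positive solutions for boundary value problems associated with indefinite $\phi$-Laplacian-type equations, Open Math. 19 (2021) 163--183.

\bibitem{BH} K.~J.~Brown, P.~Hess, Stability and uniqueness of positive solutions for a semi-linear elliptic boundary value problem, Differential Integral Equations 3 (1990) 201--207.

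\bibitem{Ca} A.~Cagnetta, A uniqueness result for two-step indefinite $p$-Laplacian equations, arXiv:2610.06068.

\bibitem{CR} M.~G.~Crandall, P.~H.~Rabinowitz, Bifurcation, perturbation of simple eigenvalues and linearized stability, Arch. Rational Mech. Anal. 52 (1973) 161--180.

\bibitem{FS} G.~Feltrin, E.~Sovrano, An indefinite nonlinear problem in population dynamics: high multiplicity of positive solutions, Nonlinearity 31 (2018) 4137--4161.

\bibitem{FST} G.~Feltrin, E.~Sovrano, A.~Tellini, On the number of positive solutions to an indefinite parameter-dependent Neumann problem, Discrete Contin. Dyn. Syst. 42 (2022) 21--71. Numbering refers to the preprint of January 2021.

\bibitem{Fi} R.~A.~Fisher, Gene frequencies in a cline determined by selection and diffusion, Biometrics 6 (1950) 353--361.

\bibitem{Fl} W.~H.~Fleming, A selection-migration model in population genetics, J. Math. Biol. 2 (1975) 219--233.

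\bibitem{Ha} J.~B.~S.~Haldane, The theory of a cline, J. Genetics 48 (1948) 277--284.

\bibitem{He} D.~Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KLO} P.~Korman, Y.~Li, T.~Ouyang, Exact multiplicity results for boundary value problems with nonlinearities generalising cubic, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996) 599--616.

\bibitem{KZ} M.~K.~Kwong, L.~Zhang, Uniqueness of the positive solution of $\Delta u+f(u)=0$ in an annulus, Differential Integral Equations 4 (1991) 583--599.

\bibitem{LN} Y.~Lou, T.~Nagylaki, A semilinear parabolic system for migration and selection in population genetics, J. Differential Equations 181 (2002) 388--418.

\bibitem{LNN} Y.~Lou, T.~Nagylaki, W.-M.~Ni, An introduction to migration-selection PDE models, Discrete Contin. Dyn. Syst. 33 (2013) 4349--4373.

\bibitem{LNS} Y.~Lou, W.-M.~Ni, L.~Su, An indefinite nonlinear diffusion problem in population genetics, II: Stability and multiplicity, Discrete Contin. Dyn. Syst. 27 (2010) 643--655.

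\bibitem{Nag} T.~Nagylaki, Conditions for the existence of clines, Genetics 80 (1975) 595--615.

\bibitem{Na16} K.~Nakashima, The uniqueness of indefinite nonlinear diffusion problem in population genetics, part I, J. Differential Equations 261 (2016) 6233--6282.

\bibitem{Na18} K.~Nakashima, The uniqueness of an indefinite nonlinear diffusion problem in population genetics, part II, J. Differential Equations 264 (2018) 1946--1983.

\bibitem{Na20} K.~Nakashima, Multiple existence of indefinite nonlinear diffusion problem in population genetics, J. Differential Equations 268 (2020) 7803--7842.

\bibitem{NNS} K.~Nakashima, W.-M.~Ni, L.~Su, An indefinite nonlinear diffusion problem in population genetics, I: Existence and limiting profiles, Discrete Contin. Dyn. Syst. 27 (2010) 617--641.

\bibitem{NS} K.~Nakashima, L.~Su, Nonuniqueness of an indefinite nonlinear diffusion problem in population genetics, J. Differential Equations 269 (2020) 4643--4682.

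\bibitem{OS} T.~Ouyang, J.~Shi, Exact multiplicity of positive solutions for a class of semilinear problem, II, J. Differential Equations 158 (1999) 94--151.

\bibitem{Sa} D.~H.~Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems, Indiana Univ. Math. J. 21 (1972) 979--1000.

\bibitem{So} E.~Sovrano, A negative answer to a conjecture arising in the study of selection-migration models in population genetics, J. Math. Biol. 76 (2018) 1655--1672.

\end{thebibliography}

\end{document}
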